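\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eor}{\hfill$\triangleleft$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{W_0^{1,p}}
\newcommand{\n}[1]{\left\|{#1}\right\|}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sobolev versus H\"older local minimizers for degenerate Kirchhoff
functionals, by dilation and truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Iturriaga and Massa on
Kirchhoff functionals whose principal part behaves like $\n{\nabla u}_p^r$ near
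the origin. They state that a local minimum at the origin for the $L^\infty$
norm remains one for the $\W$ norm if $r<p^*$, and may cease to be one if
$r>p^*$.

For $r>p^*$ it is enough to dilate one test function. For $r<p^*$ we show that
a function which is small in $\W$ but not in $L^\infty$ has a truncation of
lower energy. The proof rests on the Sobolev inequality alone. It needs no
minimization, Euler--Lagrange equation or regularity theory, and it also covers
nonsmooth domains and critical growth.

As a consequence we shorten the proof of the companion result for the $\Cont^1$
norm.

\medskip
\noindent{\bf Mathematics Subject Classification:} 35J20 (35J70).

\noindent{\bf Key words and phrases:} Kirchhoff functionals, degenerate
nonlocal terms, local minimizers, truncation, $p$-Laplacian.
\end{abstract}

\section{Introduction}

The aim of this note is to give an elementary account of when the origin is a
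local minimum for a degenerate functional of Kirchhoff type.

Let $\Omega\subset\R^N$ be a bounded domain, $1<p<N$ and
$\n{u}_W=\n{\nabla u}_p$. The problem
\begin{equation}\label{eq_problem}
\begin{cases}
-M(\n{u}_W^p)\Delta_p u=f(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega
\end{cases}
\end{equation}
has the energy
\begin{equation}\label{eq_J}
J(u)=\frac1p\widehat M(\n{u}_W^p)-\int_\Omega F(x,u),\qquad u\in\W(\Omega),
\end{equation}
where $\widehat M$ and $F(x,\cdot)$ are the primitives of $M$ and $f(x,\cdot)$
that vanish at zero.

When $M$ is constant, under natural assumptions, local minimizers of $J$ for
the $\Cont^1$ norm are local minimizers for the Sobolev norm. This is due to
Brezis and Nirenberg \cite{BN} for $p=2$; see \cite{GPM,GZ,BIU} for other
values of $p$, and \cite{Fan} for nondegenerate Kirchhoff terms. Iturriaga and
Massa \cite{IM} discovered that, when $M(0)=0$, the answer depends on how the
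order of degeneracy compares with $p^*=\frac{Np}{N-p}$. Their model is
\begin{equation}\label{eq_model}
\J(u)=\frac1r\n{u}_W^r+\frac1q\n{u}_q^q-\frac\lambda\varpi\n{u}_\varpi^\varpi,
\qquad 1<q<\varpi<p^*,\quad\lambda>0.
\end{equation}
The origin always minimizes $\J$ locally in $L^\infty$. It does so in $\W$ when
$r<p^*$, and fails to do so when $r>p^*$.

The general forms of these two facts are the main results of \cite{IM},
Theorems 2.1 and 3.1 there. We prove them as Theorems \ref{th_no} and
\ref{th_yes}, the second under weaker hypotheses. Both proofs come from one
computation. A peak of fixed height and width $\varepsilon$ contributes an
amount of order $\varepsilon^{Nr/p^*}$ to the principal term, and of order
$\varepsilon^N$ to the integral of $F$. Thus creating a thin peak can lower the
energy if $r>p^*$, while cutting it off lowers the energy if $r<p^*$. For an
arbitrary function, the only issue is to choose the height of the cut. This is
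done in Lemma \ref{lm_cut}.

The same lemma leads to the supplementary result on $\Cont^1$ minimizers,
\cite[Theorem 3.6]{IM}, which we recover in Theorem \ref{th_C1}. For this last
result only, we use Lieberman's regularity theorem, as does \cite{IM}.

\subsection{Some background on the proofs}

In \cite{IM}, the case $r>p^*$ is treated with Sobolev extremals cut off on
shrinking balls. This requires asymptotic estimates for several of their norms
and the adjustment of three auxiliary exponents. The case $r<p^*$ follows the
scheme of Brock, Iturriaga and Ubilla \cite{BIU}. One minimizes $J$ on small
balls of a Lebesgue space, separates interior from boundary minimizers, finds
the sign of a Lagrange multiplier, and applies to the resulting equation a
quantitative Moser estimate, whose proof is referred to an earlier paper. We
know of no other proof of these two theorems. Later results for related
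operators, such as \cite{IMS,DP}, also pass through constrained minimizers and
uniform estimates for the equations they solve.

Here all these steps are replaced by a direct comparison between $u$ and one of
its truncations. The ingredients are classical. The dyadic levels come from the
method of De Giorgi \cite{DG} and Stampacchia \cite{St}, and our choice of a
level is their geometric decay argument read in the contrapositive. Comparing a
minimizer with its truncations, without using an equation, is the method of
Giaquinta and Giusti \cite{GG}. Cutting a competitor that is not a minimizer at
a well chosen place is familiar from isoperimetric problems; see for instance
the truncation lemma in \cite{FFMMM}. Dilations of a compactly supported
function appear in \cite[Section 6]{IM}, for a different purpose. Our
contribution is the observation that these devices suffice by themselves for
both theorems.

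\medskip

Section \ref{sec_no} deals with the case $r>p^*$, and Section \ref{sec_yes}
with the case $r<p^*$.

\subsection{Notation and preliminary remarks}

We write $\n{\cdot}_s$ for the $L^s$ norm, with $\n{u}_\infty=\infty$ if $u$ is
not essentially bounded. As in \cite{IM}, the function $M$ is continuous on
$(0,\infty)$ and integrable near $0$, and the Carath\'eodory function $F$
satisfies
\begin{equation}\tag{$H_0$}\label{H0}
F(x,v)\le C_0(1+|v|^{p^*})\qquad\text{on }\Omega\times\R.
\end{equation}
Hence $J$ takes values in $(-\infty,+\infty]$, and $J(0)=0$. The origin is a
local minimum for a given norm if $J(u)\ge0$ for all $u\in\W(\Omega)$ that are
small enough in that norm. The $\Cont^1$ norm is that of
$\Cont^1(\overline\Omega)$.

We use the Sobolev inequality in the form
\begin{equation}\label{eq_Sob}
\int_\Omega|u|^{p^*}\le C_S\n{u}_W^{p^*},\qquad u\in\W(\Omega),
\end{equation}
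with $C_S=C_S(N,p)$. For $k\ge0$, let $T_ku=\max\{-k,\min\{u,k\}\}$. If
$u\in\W(\Omega)$, then $T_ku\in\W(\Omega)$ and
$\nabla T_ku=\chi_{\{|u|\le k\}}\nabla u$ almost everywhere, so that
\begin{equation}\label{eq_split}
\n{u}_W^p=\n{T_ku}_W^p+\n{u-T_ku}_W^p.
\end{equation}

\section{Minimizers which are lost in the Sobolev norm}\label{sec_no}

We begin with strongly degenerate nonlocal terms. The following is
\cite[Theorem 2.1]{IM}.

\begin{theorem}\label{th_no}
Let $r>p^*\ge\varpi>q\ge1$, and let $C_1,C_2,C_3>0$ be such that
\begin{align}
\tfrac1p\widehat M(s^p)&\le C_1s^r&&\text{for small }s\ge0,
\tag{$P_M$}\label{PM}\\
F(x,v)&\ge C_2v^\varpi-C_3v^q&&\text{for }x\in\Omega,\ v\ge0.
\tag{$P_F$}\label{PF}
\end{align}
Then $J$ is negative along a sequence that tends to $0$ in $\W(\Omega)$, so the
origin is not a local minimum for the $\W$ norm.

Suppose in addition that $F(x,v)\le0$ for $x\in\Omega$ and small $|v|$. Then
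the origin is a local minimum for the $\Cont^1$ norm if $\widehat M\ge0$ near
$0$, and also for the $L^\infty$ norm if $\widehat M\ge0$ on $[0,\infty)$.
\end{theorem}

\begin{proof}
Fix $x_0\in\Omega$ and a nonzero function $0\le\phi\in\Cont_c^\infty(\R^N)$.
Since $\varpi>q$, after multiplying $\phi$ by a large constant we have
\[
A:=\int_{\R^N}\left(C_2\phi^\varpi-C_3\phi^q\right)>0.
\]
For small $\varepsilon>0$, the function
$u_\varepsilon(x)=\phi((x-x_0)/\varepsilon)$ is supported in $\Omega$, and
$\n{u_\varepsilon}_W=\varepsilon^{N/p^*}\n{\nabla\phi}_p\to0$ as
$\varepsilon\to0$. By \eqref{PM} and \eqref{PF},
\[
J(u_\varepsilon)\le C_1\n{\nabla\phi}_p^r\,\varepsilon^{Nr/p^*}-A\,\varepsilon^N,
\]
which is negative for small $\varepsilon$ because $r>p^*$.

Under the additional hypotheses, both $\widehat M(\n{u}_W^p)$ and $-F(x,u)$ are
nonnegative when $u$ is small in the norm in question. This gives the remaining
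claims.
\end{proof}

\begin{remark}\label{rm_end}
For the model \eqref{eq_model} with $r=p^*$, the same functions give
\[
\J(u_\varepsilon)=\varepsilon^N\Big(\frac1{p^*}\n{\nabla\phi}_p^{p^*}
+\frac1q\n{\phi}_q^q-\frac\lambda\varpi\n{\phi}_\varpi^\varpi\Big),
\]
which is negative when $\lambda$ is large. Hence Theorem \ref{th_yes} below
does not extend to $r=p^*$.\eor
\end{remark}

\section{Minimizers which persist in the Sobolev norm}\label{sec_yes}

We now turn to weaker degeneracies. In this section $f$ is a Carath\'eodory
function, and we suppose that there are $a_1,\delta>0$ and $r\in[p,p^*)$ with
\begin{equation}\tag{$Q_M$}\label{QM}
M(t)\ge\frac{r\,a_1}{p}\,t^{\frac rp-1}\qquad\text{for }0<t<\delta.
\end{equation}

\begin{theorem}\label{th_yes}
Assume \eqref{QM} and that, for some $D>0$,
\begin{equation}\tag{$Q_f^*$}\label{Qfstar}
f(x,v)\sgn(v)\le D(1+|v|^{p^*-1})\qquad\text{on }\Omega\times\R.
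\end{equation}
If the origin is a local minimum of $J$ for the $L^\infty$ norm, then it is one
for the $\W$ norm.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{IM}. The growth condition there is
\begin{equation}\tag{$Q_f$}\label{Qf}
f(x,v)\sgn(v)\le D|v|^{\ell-1}\quad\text{on }\Omega\times\R,
\qquad\text{for some }\ell\in[p,p^*),
\end{equation}
which implies \eqref{Qfstar}. It is also assumed there that $\Omega$ is smooth,
$f$ is continuous, $M\ge0$ everywhere and $r>p$.\eor
\end{remark}

Theorem \ref{th_yes} follows at once from the next lemma, in which $u$ is not
required to solve any equation or minimum problem. Set
\begin{equation}\label{eq_const}
\theta=2^{-\frac{p^*}{p^*-r}},\qquad\kappa=\frac{a_1\theta^{p^*}}{p\,C_S}.
\end{equation}
Then $(2\theta)^{p^*}=\theta^r$, and $\theta<1$ because $r<p^*$.

\begin{lemma}\label{lm_cut}
Assume \eqref{QM}, and let $\rho,L>0$ be such that
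\begin{equation}\label{eq_L}
f(x,v)\sgn(v)\le L|v|^{p^*-1}\qquad\text{for }x\in\Omega,\ |v|\ge\rho/2.
\end{equation}
Let $u\in\W(\Omega)$ satisfy $J(u)<\infty$ and
\begin{equation}\label{eq_small}
\n{u}_W^p<\delta,\qquad L\n{u}_W^{p^*-r}<\kappa.
\end{equation}
If $\n{u}_\infty>\rho$, then $J(T_ku)<J(u)$ for some $k\in[\rho/2,\rho)$.
\end{lemma}

\begin{proof}
For $n\ge0$ let $k_n=(1-2^{-n})\rho$ and $w_n=u-T_{k_n}u$, so that $w_0=u$.
Since $|w_n|\ge(|u|-\rho)^+\not\equiv0$, the norms $\n{w_n}_W$ stay away from
zero by \eqref{eq_Sob}. Hence there is a first $n$ for which
$\n{w_n}_W>\theta^n\n{u}_W$. It satisfies $n\ge1$ and
\begin{equation}\label{eq_stop}
\n{w_n}_W>\theta^n\n{u}_W,\qquad\n{w_{n-1}}_W\le\theta^{n-1}\n{u}_W.
\end{equation}
We take $k=k_n$ and estimate the two terms of $J$.

By \eqref{QM}, \eqref{eq_split} and the superadditivity of $t\mapsto t^{r/p}$,
\begin{equation}\label{eq_gain}
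\widehat M(\n{u}_W^p)-\widehat M(\n{T_ku}_W^p)
\ge a_1\left(\n{u}_W^r-\n{T_ku}_W^r\right)\ge a_1\n{w_n}_W^r.
\end{equation}

Where $|u|>k$, we have
$|w_{n-1}|=|u|-k_{n-1}\ge(1-k_{n-1}/k_n)|u|\ge2^{-n}|u|$. Elsewhere $T_ku=u$.
Integrating \eqref{eq_L} between $T_ku$ and $u$, we thus obtain
\begin{equation}\label{eq_loss}
F(x,u)-F(x,T_ku)\le L|u|^{p^*}\chi_{\{|u|>k\}}\le L\,2^{np^*}|w_{n-1}|^{p^*}
\qquad\text{in }\Omega.
\end{equation}

Now combine \eqref{eq_gain}, \eqref{eq_loss} and \eqref{eq_Sob}, and then use
\eqref{eq_stop} and $(2\theta)^{p^*}=\theta^r$:
\begin{align*}
J(T_ku)-J(u)
&\le-\frac{a_1}{p}\n{w_n}_W^r+C_SL\,2^{np^*}\n{w_{n-1}}_W^{p^*}\\
&\le\theta^{nr}\n{u}_W^r
\Big(-\frac{a_1}{p}+C_S\,\theta^{-p^*}L\n{u}_W^{p^*-r}\Big).
\end{align*}
The last factor is negative by \eqref{eq_small} and \eqref{eq_const}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_yes}]
Choose $\rho>0$ such that $J(u)\ge0$ whenever $\n{u}_\infty\le\rho$. By
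\eqref{Qfstar}, condition \eqref{eq_L} holds with $L=D(1+(2/\rho)^{p^*-1})$.
The inequalities \eqref{eq_small} then define a neighborhood of the origin in
$\W(\Omega)$. If some $u$ in this neighborhood had $J(u)<0$, then
$\n{u}_\infty>\rho$, and Lemma \ref{lm_cut} would give $k<\rho$ with
$J(T_ku)<0$. This contradicts the choice of $\rho$.
\end{proof}

\begin{remark}
The exponent $p^*$ enters these two proofs only through \eqref{eq_Sob} and the
inequality $r<p^*$. They therefore also apply when $N\le p$, with $p^*$
replaced throughout by any finite exponent larger than $r$, and with $C_S$
depending on that exponent and on $\Omega$.\eor
\end{remark}

Our last result concerns the $\Cont^1$ norm.

\begin{theorem}\label{th_C1}
Let $\Omega$ be smooth, and assume \eqref{QM} and \eqref{Qf}. Suppose that
there are $\widetilde D,\widetilde\ell,\tau>0$ such that
\begin{equation}\label{eq_tilde}
|f(x,v)|\le\widetilde D|v|^{\widetilde\ell-1}\ \text{ for }x\in\Omega,\ |v|\le\tau,
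\qquad\widetilde\ell-1\ge(r-p)\frac{p^*-\ell}{p^*-r}.
\end{equation}
If the origin is a local minimum of $J$ for the $\Cont^1$ norm, then it is one
for the $\W$ norm.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.6]{IM}, where the last inequality in
\eqref{eq_tilde} is strict and $\ell-1>(r-p)\frac{p^*-1}{p^*-p}$ is required as
well. The latter condition serves there to control the term produced by a
Lagrange multiplier. We minimize on Sobolev balls, as in \cite{BN}, and then
only the sign of the multiplier matters.\eor
\end{remark}

We need the following special case of \cite[Theorem 1]{Li}. \emph{Let $\Omega$
be bounded and smooth, and let $K>0$. There are $\alpha\in(0,1)$ and $K'>0$,
depending only on $N,p,\Omega,K$, such that every weak solution
$v\in\W(\Omega)$ of $-\Delta_pv=h$ with $\n{v}_\infty\le K$ and
$\n{h}_\infty\le K$ satisfies
$\n{v}_{\Cont^{1,\alpha}(\overline\Omega)}\le K'$.}

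\begin{proof}[Proof of Theorem \ref{th_C1}]
Suppose that the origin is not a local minimum for the $\W$ norm. For
$0<\varepsilon<\delta^{1/p}$, the functional $J$ is sequentially weakly lower
semicontinuous on $B_\varepsilon=\{\n{u}_W\le\varepsilon\}$. Indeed,
$\widehat M$ is continuous and increasing on $[0,\delta)$, the embedding into
$L^\ell$ is compact, and Fatou's lemma applies to $D|u|^\ell-F(x,u)\ge0$. So
$J$ has a minimizer $v=v_\varepsilon$ on $B_\varepsilon$, with $J(v)<0$ and
hence $v\ne0$. Below, $C$ denotes constants independent of $\varepsilon$.

By \eqref{Qf}, condition \eqref{eq_L} holds for every $\rho>0$ with
$L=D(\rho/2)^{\ell-p^*}$. Choose $\rho$ so that $L\n{v}_W^{p^*-r}=\kappa/2$.
All truncations of $v$ lie in $B_\varepsilon$, so Lemma \ref{lm_cut} forces
\begin{equation}\label{eq_Linf}
\n{v}_\infty\le\rho=C\n{v}_W^{\frac{p^*-r}{p^*-\ell}}.
\end{equation}

In particular $\n{v}_\infty<\tau$ for small $\varepsilon$. Since $f$ is bounded
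on $\Omega\times[-\tau,\tau]$ and $v\neq0$, the functional $J$ is of class
$\Cont^1$ near $v$ in the Banach space $\W(\Omega)\cap L^\infty(\Omega)$. The
multiplier rule for the constraint $\n{u}_W^p\le\varepsilon^p$ gives $\mu\ge0$
such that
\[
-\left(M(\n{v}_W^p)+\mu\right)\Delta_pv=f(x,v)
\]
in the weak sense. By \eqref{QM}, \eqref{eq_tilde} and \eqref{eq_Linf},
\[
\n{\Delta_pv}_\infty
\le\frac{\widetilde D\n{v}_\infty^{\widetilde\ell-1}}{M(\n{v}_W^p)}
\le C\n{v}_W^{(\widetilde\ell-1)\frac{p^*-r}{p^*-\ell}-(r-p)}\le C.
\]
Thus $v_\varepsilon$ stays bounded in $\Cont^{1,\alpha}(\overline\Omega)$ as
$\varepsilon\to0$. It tends to zero uniformly by \eqref{eq_Linf}, and therefore
in $\Cont^1(\overline\Omega)$ by the Arzel\`a--Ascoli theorem. As
$J(v_\varepsilon)<0$, the origin is not a local minimum for the $\Cont^1$ norm.
\end{proof}

\end{document}
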